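\documentclass[12pt,a4paper]{article}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\calA}{\mathcal{A}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\numberwithin{equation}{section}

\begin{document}

\title{A short proof of the Central Limit Theorem,\\ and of related results,\\
for a two-color randomly reinforced urn}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Keywords}: randomly reinforced urns, almost sure conditional
convergence, characteristic functions.
\vspace*{0.3cm}

\noindent{\bf AMS Subject Classification}: 60F05, 60G42.
\vspace*{0.3cm}

\begin{abstract}
We give a short and self-contained proof of the almost sure conditional
Central Limit Theorem of Aletti, May and Secchi for a two-color randomly
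reinforced urn. The proof consists of one Taylor expansion and a telescoping
sum. It uses no martingale Central Limit Theorem, and it bounds the error in
the conditional characteristic function.
\end{abstract}

\section{Introduction}

An urn holds an amount $x$ of black and an amount $y$ of white. At each step a
color is drawn with probability proportional to its amount, and that amount is
increased by a random quantity, whose law is $\mu$ for black and $\nu$ for
white. Both laws have bounded support in $[0,\infty)$. This is the Randomly
Reinforced Urn (RRU) of \cite{MPS}, which serves as a model for learning
\cite{Beggs} and for adaptive clinical trials \cite{MF}.

We are concerned with the fluctuations of the proportion $Z_n$ of black around
its limit $Z_\infty$, when $\mu$ and $\nu$ have a common mean $m>0$. Aletti,
May and Secchi \cite{AMS} showed that the conditional law of
$\sqrt n(Z_n-Z_\infty)$, given the first $n$ steps, converges almost surely to
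a Gaussian law. The case $\mu=\nu$ is due to Crimaldi \cite{C}.

The proof in \cite{AMS} checks the hypotheses of Crimaldi's almost sure
conditional Central Limit Theorem for martingales \cite[Theorem~2.2]{C}. Berti,
Crimaldi, Pratelli and Rigo \cite{BCPR} streamlined this verification and
weakened the assumptions. Their argument for bounded reinforcements
\cite[Subsection~4.2]{BCPR} is the simplest earlier one that we know. Besides
Crimaldi's theorem, it requires the estimate $\bE D_n^{-p}=O(n^{-p})$ for the
urn size $D_n$, the integrability of $\sup_k\sqrt k\,|Z_{k+1}-Z_k|$, and a
strong law for $n\sum_{k\ge n}(Z_{k+1}-Z_k)^2$. A different proof, due to Zhang
\cite{Z}, goes through a strong approximation obtained by Skorokhod embedding.

None of these ingredients is needed below. For an explicit cubic polynomial
$w\ge0$, we show that the bounded process
\[
F_k=\exp\big(itZ_k-t^2w(Z_k)/D_k\big)
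\]
is a martingale up to an error of order $|t|D_k^{-2}+|t|^3D_k^{-3}$ at each
step. These errors are summed by comparison with the telescoping series
$\sum(D_k^{-1}-D_{k+1}^{-1})$. Since $F_k\to e^{itZ_\infty}$, the conditional
characteristic function of $Z_\infty$ at time $n$ is close to $F_n$, which is a
Gaussian characteristic function.

Compensating a complex exponential by a Gaussian factor, one step at a time, is
a classical technique in martingale limit theory; see \cite{Brown,HH}. Bounds
of order $1/D_0$ for the drift and for the predictable variation of $\{Z_n\}$,
akin to Lemma~\ref{lem:size} below, are in \cite{AMS12}. What shortens the
proof here is the choice of a compensating factor that depends only on the
current state of the urn. With this choice no accumulated variance has to be
estimated.

Section 2 fixes the notation and Section 3 states the results. Section 4
proves the Central Limit Theorem and then, for completeness, the two related
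results of \cite{AMS}. Section 5 comments on the assumptions.

\section{Model description and notations}

Let $\mu$ and $\nu$ be probability distributions on $[0,\beta]$, with means
$m_\mu,m_\nu$ and second moments
\[
s_\mu=\int_0^\beta r^2\mu(dr),\qquad s_\nu=\int_0^\beta r^2\nu(dr).
\]
Let $\{\calA_n\}$ be a filtration on $(\Omega,\calA,\PP)$, and write $\bE_n$
for conditional expectation given $\calA_n$. For $n\ge1$, let
$(U_n,R_X(n),R_Y(n))$ be $\calA_n$-measurable and independent of $\calA_{n-1}$.
We assume that $U_n$ is uniform on $[0,1]$ and independent of the pair
$(R_X(n),R_Y(n))$. The two components of this pair have laws $\mu$ and $\nu$,
and may be dependent. This setting includes the construction and the filtration
of \cite{AMS}.

Start from $X_0=x\ge0$ and $Y_0=y\ge0$, with $x+y>0$. For $n\ge0$ put
\[
D_n=X_n+Y_n,\qquad Z_n=X_n/D_n,\qquad
\delta_{n+1}=\mathbf 1_{\{U_{n+1}\le Z_n\}},
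\]
\[
X_{n+1}=X_n+\delta_{n+1}R_X(n+1),\qquad
Y_{n+1}=Y_n+(1-\delta_{n+1})R_Y(n+1).
\]
Finally, set
\[
R_{n+1}=D_{n+1}-D_n,\qquad \xi_{n+1}=R_{n+1}(\delta_{n+1}-Z_n).
\]
Since $X_{n+1}-Z_nD_{n+1}=\xi_{n+1}$, we have
\begin{equation}\label{eq:step}
Z_{n+1}=Z_n+\frac{\xi_{n+1}}{D_{n+1}},\qquad
|\xi_{n+1}|\le R_{n+1}\le\beta .
\end{equation}

\section{Main results}

When $m_\mu=m_\nu>0$, the limit $Z_\infty=\lim_nZ_n$ exists almost surely; this
is known from \cite{MPS} and is proved again in Lemma~\ref{lem:size}. Let
$K_n(\omega,\cdot)$ be a regular conditional distribution of
$\sqrt n(Z_n-Z_\infty)$ given $\calA_n$. As usual, $N(0,0)$ denotes the point
mass at $0$. The main theorem is \cite[Theorem~3.1]{AMS}.

\begin{theorem}\label{thm:clt}
Suppose that $m_\mu=m_\nu=m>0$, and put
\[
H=m^{-2}\big(Z_\infty s_\nu+(1-Z_\infty)s_\mu\big).
\]
For almost every $\omega$, as $n\to\infty$,
\[
K_n(\omega,\cdot)\longrightarrow
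N\big(0,H(\omega)Z_\infty(\omega)(1-Z_\infty(\omega))\big)\quad\text{weakly.}
\]
\end{theorem}

The next two statements are Theorems 3.2 and 3.3 of \cite{AMS}. We make explicit
the conditions on the initial composition, which are necessary because a color
that is absent at the start never appears.

\begin{theorem}\label{thm:atoms}
If $m_\mu=m_\nu>0$ and $x,y>0$, then $\PP(Z_\infty=p)=0$ for every $p\in[0,1]$.
\end{theorem}

\begin{theorem}\label{thm:unequal}
If $m_\mu>m_\nu$ and $x>0$, then $Z_n\to1$ almost surely.
\end{theorem}

\section{Proofs and auxiliary results}

The proof of Theorem~\ref{thm:clt} takes three limit theorems from the
textbooks (see, e.g., \cite{W}). A nonnegative supermartingale converges almost
surely. A martingale $\{M_n\}$ with uniformly bounded increments satisfies
$M_n/n\to0$ almost surely. Pointwise convergence of characteristic functions to
a characteristic function implies weak convergence (L\'evy's continuity
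theorem).

Until that proof is complete we assume $m_\mu=m_\nu=m>0$. Define
\[
v(z)=z(1-z)\big((1-z)s_\mu+zs_\nu\big),\qquad w(z)=\frac{v(z)}{2m},
\qquad z\in[0,1].
\]
The variance in Theorem~\ref{thm:clt} is then $v(Z_\infty)/m^2$. Given
$\calA_k$, the variable $\xi_{k+1}$ equals $(1-Z_k)R_X(k+1)$ with probability
$Z_k$ and $-Z_kR_Y(k+1)$ otherwise. The color drawn is conditionally
independent of $(R_X(k+1),R_Y(k+1))$, so
\begin{equation}\label{eq:mom}
\bE_kR_{k+1}=m,\qquad \bE_k\xi_{k+1}=0,\qquad \bE_k\xi_{k+1}^2=v(Z_k).
\end{equation}

\begin{lemma}\label{lem:size}
Almost surely, $D_n/n\to m$, the sequence $\{Z_n\}$ converges, and
\begin{equation}\label{eq:tel}
\sum_{k\ge n}\bE_n\frac1{D_k^2}\le\frac c{D_n}\quad\text{for all }n,
\qquad\text{where } c=\frac{1+\beta/D_0}{m}.
\end{equation}
\end{lemma}

\begin{proof}
The first claim holds because $\{D_n-mn\}$ is a martingale with bounded
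increments. Next, \eqref{eq:step} and $\bE_k\xi_{k+1}=0$ give
\[
\bE_kZ_{k+1}-Z_k
=\bE_k\Big[\xi_{k+1}\Big(\frac1{D_{k+1}}-\frac1{D_k}\Big)\Big]
\le\beta\,\bE_k\Big(\frac1{D_k}-\frac1{D_{k+1}}\Big).
\]
Thus $\{Z_k+\beta/D_k\}$ is a nonnegative supermartingale, and $\{Z_k\}$
converges. Lastly,
\[
\bE_k\Big(\frac1{D_k}-\frac1{D_{k+1}}\Big)
=\bE_k\frac{R_{k+1}}{D_kD_{k+1}}
\ge\frac m{D_k(D_k+\beta)}\ge\frac1{cD_k^2}.
\]
Applying $\bE_n$ and summing over $k\ge n$ yields \eqref{eq:tel}.
\end{proof}

The following estimate is the core of the paper.

\begin{proposition}\label{prop:cf}
There is a constant $C$, depending only on $\mu$, $\nu$, $\beta$ and $D_0$,
such that for every $n\ge0$ and $t\in\mathbb R$, almost surely,
\begin{equation}\label{eq:cf}
\Big|\bE_ne^{it(Z_\infty-Z_n)}-e^{-t^2w(Z_n)/D_n}\Big|
\le C\Big(\frac{|t|}{D_n}+\frac{|t|^3}{D_n^2}\Big).
\end{equation}
\end{proposition}

\begin{proof}
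Let $F_k=e^{G_k}$, where $G_k=itZ_k-t^2w(Z_k)/D_k$. Since $w\ge0$, we have
$|F_k|\le1$. Below, the constants implied by $O(\cdot)$ are deterministic and
depend only on $\mu,\nu,\beta,D_0$.

\medskip\noindent\emph{First step}: We show that
\begin{equation}\label{eq:one}
\bE_kF_{k+1}-F_k=O\Big(\frac{|t|}{D_k^2}+\frac{|t|^3}{D_k^3}\Big).
\end{equation}
Write $z,d,R,\xi$ for $Z_k,D_k,R_{k+1},\xi_{k+1}$, and put $u=t/d$. Where
$|u|>1$, \eqref{eq:one} is trivial, because its left side has modulus at most
$2$. So let $|u|\le1$. From \eqref{eq:step} and $d\ge D_0$,
\[
\frac1{D_{k+1}}=\frac1d-\frac R{d^2}+O(d^{-3}),\qquad
Z_{k+1}=z+\frac\xi d+O(d^{-2}).
\]
As $w$ is a polynomial, $w(Z_{k+1})=w(z)+w'(z)\xi/d+O(d^{-2})$, and therefore
\[
\frac{w(Z_{k+1})}{D_{k+1}}
=\frac{w(z)}d+\frac{w'(z)\xi-w(z)R}{d^2}+O(d^{-3}).
\]
Hence the increment $\Delta=G_{k+1}-G_k$ satisfies
\[
\Delta=iu\xi+u^2\big(w(z)R-w'(z)\xi\big)+O(|u|/d).
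\]
In particular $\Delta=O(|u|)$ and $\Delta^2=-u^2\xi^2+O(|u|/d+|u|^3)$. Since
$\Delta$ is bounded, $e^\Delta=1+\Delta+\Delta^2/2+O(|u|^3)$, that is,
\[
e^\Delta-1=iu\xi+u^2\Big(w(z)R-w'(z)\xi-\frac{\xi^2}2\Big)+O(|u|/d+|u|^3).
\]
By \eqref{eq:mom}, the explicit terms on the right have conditional mean
$u^2(mw(z)-v(z)/2)=0$. Now \eqref{eq:one} follows from
$\bE_kF_{k+1}-F_k=F_k\,\bE_k(e^\Delta-1)$ and $|F_k|\le1$.

\medskip\noindent\emph{Second step}: We sum over $k$. For $N>n$, use
\eqref{eq:one}, the inequality $D_k\ge D_n$ for $k\ge n$, and \eqref{eq:tel}:
\[
|\bE_nF_N-F_n|\le\sum_{k=n}^{N-1}\bE_n\big|\bE_kF_{k+1}-F_k\big|
=O\Big(\Big(|t|+\frac{|t|^3}{D_n}\Big)\frac1{D_n}\Big).
\]
By Lemma~\ref{lem:size}, $F_N\to e^{itZ_\infty}$ almost surely. Let
$N\to\infty$, by bounded convergence, and multiply by $e^{-itZ_n}$ to obtain
\eqref{eq:cf}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:clt}]
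Let $\kappa_n(\theta)=\int e^{i\theta r}K_n(\cdot,dr)$. With $t=-\theta\sqrt n$,
\eqref{eq:cf} reads
\[
\Big|\kappa_n(\theta)-\exp\Big(-\frac{\theta^2}2\,\frac{n\,v(Z_n)}{mD_n}\Big)\Big|
\le\frac C{\sqrt n}\Big(|\theta|\frac n{D_n}+|\theta|^3\frac{n^2}{D_n^2}\Big).
\]
Outside a single null set, this holds for all $n\ge1$ and all rational
$\theta$, and hence for all real $\theta$ by continuity. Outside a further null
set, $D_n/n\to m$ and $Z_n\to Z_\infty$. For each remaining $\omega$ we
conclude that
\[
\kappa_n(\theta)\longrightarrow
\exp\Big(-\frac{\theta^2}2\,\frac{v(Z_\infty)}{m^2}\Big)
\qquad\text{for all }\theta\in\mathbb R,
\]
and L\'evy's continuity theorem completes the proof.
\end{proof}

We turn to the two related results. They need one more lemma, in which the
means may differ. Supermartingales built from ratios of the two amounts go back
at least to \cite{Beggs}, and the case of equal means is known from \cite{MF}.

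\begin{lemma}\label{lem:ratio}
Suppose that $x>0$, $m_\mu>0$ and $m_\mu\ge m_\nu$. Then $Y_k/X_k$ converges
almost surely to a finite limit, and the limit is $0$ if $m_\mu>m_\nu$.
\end{lemma}

\begin{proof}
Given $\calA_k$, the event $\{X_{k+1}-X_k\ge m_\mu\}$ has probability
$Z_k\,\mu([m_\mu,\beta])$. Here $\mu([m_\mu,\beta])>0$ and
$Z_k\ge x/(D_0+k\beta)$, so these probabilities have an infinite sum. By the
conditional Borel--Cantelli lemma, $X_k\to\infty$ almost surely. It therefore
suffices to argue on the event $\{X_n\ge2\beta\}\in\calA_n$, for a fixed $n$.

On this event put $L_k=Y_k/(X_k-\beta)$ for $k\ge n$. Since
$R_X(k+1)\le\beta$,
\begin{align*}
\bE_kL_{k+1}-L_k
&=\frac{(1-Z_k)m_\nu}{X_k-\beta}
-Z_kL_k\,\bE_k\frac{R_X(k+1)}{X_k-\beta+R_X(k+1)}\\
&\le-(m_\mu-m_\nu)\frac{L_k}{D_k}.
\end{align*}
So $\{L_k\}$ is a nonnegative supermartingale. It has a finite limit, which is
also the limit of $Y_k/X_k$. Summing the displayed inequality shows that
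$(m_\mu-m_\nu)\sum_kL_k/D_k$ has finite expectation on the event considered.
Since $\sum_k1/D_k=\infty$, the limit is $0$ when $m_\mu>m_\nu$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:atoms}]
Lemma~\ref{lem:ratio} gives $Z_\infty>0$ almost surely and, after exchanging the
colors, $Z_\infty<1$. For $p\in(0,1)$ we follow the argument of \cite{AMS}, in
the form given to it in \cite{Z}. Let $\pi_n=\PP(Z_\infty=p\mid\calA_n)$. Then
$K_n$ has an atom of mass $\pi_n$, so $|\kappa_n(1)|\ge2\pi_n-1$. Almost surely
on $\{Z_\infty=p\}$ we have $\pi_n\to1$, by L\'evy's zero-one law, while
$\kappa_n(1)\to\exp(-v(p)/2m^2)<1$, by Theorem~\ref{thm:clt}. Hence this event
is null.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:unequal}]
Apply Lemma~\ref{lem:ratio} to $Z_n=(1+Y_n/X_n)^{-1}$.
\end{proof}

\section{A final remark on the assumptions}

The urn enters the proof of Theorem~\ref{thm:clt} only through
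\eqref{eq:step} and \eqref{eq:mom}. The theorem and the bound \eqref{eq:cf}
therefore remain true when the conditional laws of the reinforcements depend on
the past, provided that they are supported in $[0,\beta]$ and keep the same
first two moments. The proof does not need the supports to be bounded away from
$0$, nor does it need to know that $0<Z_\infty<1$. It does use the upper bound
$\beta$, which is also assumed in \cite{AMS}. For unbounded reinforcements with
a finite moment of order greater than $2$, we refer to \cite{BCPR,Z}.

\end{document}
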